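\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Xg}{\mathcal{X}^{\rm gr}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

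\title[Maximal domains for the canonical subgroup]{Maximal Domains for the Canonical Subgroup over Hilbert Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We continue the canonical subgroup at a prime above $p$ from the region of Goren and Kassaei to domains beyond which it cannot be continued. We describe these domains through the valuations of the partial Hasse invariants, and we determine all the valuations over which the Iwahori level covering has a section.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve with ordinary reduction over a $p$-adic field has exactly one multiplicative subgroup of order $p$. Katz and Lubin \cite{Katz} showed that this subgroup persists, as an analytic function of the curve, as long as the Hasse invariant has valuation less than $p/(p+1)$. The resulting canonical subgroup underlies the action of $U_p$ on overconvergent modular forms. On modular and Shimura curves the bound cannot be improved \cite[Theorem 3.9]{GK06}.

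In higher dimension, canonical subgroups were constructed under a bound on the Hasse invariant by Abbes--Mokrane \cite{AM}, Fargues \cite{Fa}, Rabinoff \cite{Rab} and Hattori \cite{Ha1}, among others. Bijakowski \cite{Bi} studied them in the presence of endomorphisms, and Nath \cite{Na} has treated general Shimura varieties by prismatic methods. For Hilbert modular varieties, the best bound known to us remains that of Goren and Kassaei \cite{GK}. It was recovered with Breuil--Kisin modules by Tian \cite{Ti} and Hattori \cite{Ha2}.

We recall that bound. Let $L$ be a totally real field in which $p$ is unramified. Let $\cX$ be the $p$-adic analytic space of a minimally compactified Hilbert modular variety for $L$, of level prime to $p$. Let $\pi\colon\cY\to\cX$ be the covering of Iwahori level at $p$, and $\pi(\gp)\colon\cY(\gp)\to\cX$ that of Iwahori level at a prime $\gp|p$. The Frobenius $\sigma$ acts on the set $\BB=\coprod_\gp\BB_\gp$ of $p$-adic embeddings of $L$. The truncated valuations of the partial Hasse invariants define a map $\nu\colon\cX\to\Theta=[0,1]^\BB$. Put
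\[
\cU(\gp)=\{\nu_\gamma+p\,\nu_{\sigma^{-1}\circ\gamma}<p,\ \forall\gamma\in\BB_\gp\},\qquad \cU=\textstyle\bigcap_\gp\cU(\gp).
\]
By \cite[Theorems 5.3.1 and 7.1.3]{GK}, the multiplicative subgroup on the ordinary locus extends to a section $s^\dagger$ of $\pi$ over $\cU$, and its $\gp$-part extends to a section $s^\dagger(\gp)$ of $\pi(\gp)$ over $\cU(\gp)$. By \cite[Corollary 6.1.1]{GK}, $s^\dagger$ does not extend over the whole fibre of $\nu$ at the vector $\ba^*=(\frac p{p+1},\dots,\frac p{p+1})$. This leaves two questions. How far can the canonical subgroup be continued? Over which fibres of $\nu$ is there a section at all?

\medskip

Both answers involve a shortest path problem. Let $\gp$ have residue degree $f$, let $\beta\in\BB_\gp$, and for $\ba\in\Theta$ write $a_k=a_{\sigma^k\circ\beta}$. A \emph{path} is an infinite increasing sequence of integers, starting at $0$, whose steps are of two kinds:
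\[
\text{\emph{short}: } k-1\to k,\ \text{of cost } a_k/p^k;\qquad
\text{\emph{long}: } k-1\to k+1,\ \text{of cost } 1/p^k.
\]
We call $\ba$ \emph{$\beta$-regular} if there is exactly one path of least total cost and, in case $f$ is odd, this path has at least one short step. Our main result (Theorem \ref{thm:main}) is the following.

\medskip

\noindent{\bf Theorem A.} \emph{Let $\beta\in\BB_\gp$. The section $s^\dagger(\gp)$ extends to a section $s_\beta$ of $\pi(\gp)$ over an open set $\cU_\beta\supseteq\cU(\gp)$ with the following properties.
\begin{enumerate}
\item For $\ba\in\Theta$, we have $\nu^{-1}(\ba)\subseteq\cU_\beta$ if and only if $\ba$ is $\beta$-regular.
\item Every connected component of $\cU_\beta$ meets the ordinary locus.
\item The section $s_\beta$ does not extend to a neighbourhood of any boundary point of $\cU_\beta$.
\end{enumerate}
For any choice of $\beta_\gp\in\BB_\gp$, the sections $s_{\beta_\gp}$ together extend $s^\dagger$ to $\bigcap_\gp\cU_{\beta_\gp}$, and (2) holds for this intersection.}

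\medskip

The inequalities defining $\cU(\gp)$ say that the path $0,1,2,\dots$ is the only cheapest one. They cut out a part of $\Theta$ of volume at most $(1-\frac1{2p})^{\lfloor f/2\rfloor}$. The $\beta$-regular vectors have volume $1$ if $f$ is even, and $1-(p+1)^{-f}$ if $f$ is odd. More precisely, off finitely many hyperplanes, no bound on the partial Hasse invariants is needed if $f$ is even, and if $f$ is odd it suffices that \emph{one} of those at $\gp$ have valuation less than $p/(p+1)$.

For example, let $L$ be quadratic and $p$ inert, and use the coordinates $(a_\beta,a_{\sigma\circ\beta})$. The vectors that are not $\beta$-regular form three segments, joining $\ba^*$ to $(1,0)$, $(0,1)$ and $(1,\frac p{p+1})$. The first two are the walls of the Goren--Kassaei region. Only part of the locus above a wall is missing from $\cU_\beta$, and the continuation passes around that part.

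When $f>1$ the maximal domain $\cU_\beta$ depends on $\beta$, so there is no largest one (Corollary \ref{cor:nolargest}). Taken together, these domains are optimal at every point of the cube (Theorem \ref{thm:opt}).

\medskip

\noindent{\bf Theorem B.} \emph{Let $\ba\in\Theta$. The covering $\pi$ has a section over a neighbourhood of $\nu^{-1}(\ba)$ if and only if, for every $\gp|p$, the vector $\ba$ is $\beta$-regular for some $\beta\in\BB_\gp$.}

\medskip

In \S\ref{subsec:properties} we characterize the image of $s_\beta$ by partial degrees, and we obtain (2) and (3) of Theorem A at every level $\gp^n$. The prime $p=2$ is allowed throughout. The maximality in (3) is a statement about one prime at a time; we do not assert it for the intersection over several primes. As in \cite{GK}, ramified primes are not treated.

We define $s_\beta$ by the $\beta$-component of the Hodge--Tate map. The idea of recovering the canonical subgroup from that map is not ours: see \cite{Fa,Sch15}, the pseudocanonical subgroups of \cite{CHJ}, and \cite{BHW} for estimates near the ordinary locus of a Hilbert modular variety. Our computations are closest to those of Tian \cite[\S3]{Ti}, who for $f=2$ also analysed subgroups outside $\cU$ and found distinguished ones there. Tropical methods were brought to the subject by Rabinoff \cite{Rab}. The new ingredient is a three-term recurrence for the points of $A[\gp]$, which controls the Hodge--Tate map on the whole variety (Lemma \ref{lem:key}).

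\medskip

\noindent{\bf\textsc{Notation}}. As in \cite{GK}, $\kappa$ is a finite field containing the residue fields of the primes $\gp|p$, $\QQ_\kappa=W(\kappa)[1/p]$, and $X/W(\kappa)$ is the Hilbert modular scheme with a rigid level structure prime to $p$. Analytic spaces and sections are defined over $\QQ_\kappa$. We use the Berkovich topology; the rigid points of an open set form an admissible open. The space $\cX$ is compact, $\nu$ is continuous, and the ordinary locus is $\nu^{-1}({\bf 0})$. The locus $\Xg$ of good reduction is compact and contains the open set $\{\nu\ne{\bf 0}\}$.

The letter $C$ denotes a complete algebraically closed extension of $\QQ_\kappa$, and $C^\flat$ its tilt. Both valuations are written $v$, with $v(p)=1$. The valuation of a vector is the least valuation of its entries.

We fix $\gp$ and $\beta\in\BB_\gp$, and put $q=p^f$ and $\cO=\cO_{L,\gp}$. We identify $\cO/p$ with $\FF_q$ by $\beta$. An index $i\in\ZZ/f$ stands for $\sigma^i\circ\beta$. For a $C$-point of $\Xg$, with abelian scheme $A/\cO_C$, we write $\TT$ for the $\gp$-adic Tate module and $\alpha\colon\TT\to\omega_{A^\vee,\beta}\cong\cO_C$ for the $\beta$-component of the Hodge--Tate map.

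\section{A dissection of the valuation cube}

\subsection{Paths and their costs}
We now allow paths to start at any integer, and the $a_k$ to lie in $[0,\infty]$. Paths from $k$ are, up to translation and a factor $p^{-k}$ in the cost, the paths attached to $\sigma^k\circ\beta$. Let $c_k=c_k(\ba)$ be the infimum of their costs. It is finite, and
\begin{equation}\label{eq:bellman}
c_{k-1}=\min\{p^{-k}a_k+c_k,\ p^{-k}+c_{k+1}\},\qquad c_{k+f}=c_k/q.
\end{equation}
As $c_k\to0$, a path is cheapest if and only if each of its steps attains the minimum in \eqref{eq:bellman}.

A path from $0$ is determined by the set $S$ of endpoints of its short steps. The sets that occur are the sets of positive integers, possibly empty or infinite, whose elements in increasing order are odd, even, odd, and so on. For finite $a_k$, the identity $p^{-k}=\frac p{p+1}(p^{-k}+p^{-k-1})$ shows that the cost of the path is
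\begin{equation}\label{eq:cost}
\frac p{p^2-1}+\sum_{k\in S}p^{-k}\Big(a_k-\frac p{p+1}\Big).
\end{equation}

\begin{lem}\label{lem:paths}
\begin{enumerate}
\item For $0\le\epsilon<1$, the vectors $\ba\in\Theta$ and $(1-\epsilon)\ba+\epsilon\ba^*$ have the same cheapest paths.
\item On $\Theta$, the function $c_0$ is the minimum of finitely many affine functions. If it is affine near an interior point $\ba$, then $\ba$ has a unique cheapest path. In particular, the cheapest path is unique off finitely many hyperplanes.
\item If $\ba\in\Theta$ has a unique cheapest path, then this path remains the unique cheapest one when coordinates equal to $1$ are increased.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:cost}.

For (2), choose in \eqref{eq:bellman} a minimizing step depending only on $k$ modulo $f$. This gives a cheapest path belonging to a fixed list of at most $2^f$ paths. Suppose $c_0$ is affine near $\ba$. The cost of a path that is cheapest at $\ba$ is an affine function which is $\ge c_0$, with equality at $\ba$; so it coincides with $c_0$ near $\ba$. If $f\ge2$, then $q>2$, and the coefficients $\sum_{k\in S,\,k\equiv i\,(f)}p^{-k}$ of this function determine $S$. If $f=1$, then $c_0$ is not affine near a point with $a_0=\frac p{p+1}$, and elsewhere the minimizer of \eqref{eq:cost} is visibly unique.

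For (3), suppose that the set $S$ of the cheapest path contains some $k$ with $a_k=1$. This element contributes $p^{-k}/(p+1)$ to \eqref{eq:cost}. The next element of $S$, if there is one, contributes at least $-p^{-k}/(p+1)$. Deleting $k$ and its successor gives another path of no greater cost, a contradiction. So increasing such coordinates does not change the cost of our path, and it lowers no other cost.
\end{proof}

\subsection{The regular vectors}

\begin{prop}\label{prop:regular}
\begin{enumerate}
\item The path $0,1,2,\dots$ is the unique cheapest path if and only if $a_{k+1}+pa_k<p$ for all $k$. Such vectors are $\beta$-regular.
\item If $f$ is even, every $\ba\in\Theta$ off finitely many hyperplanes is $\beta$-regular. If $f$ is odd, the same holds on the set where $\min_k a_k<\frac p{p+1}$, and no vector outside this set is $\beta$-regular.
\item If $f\ge2$, some $\ba\in\Theta$ is $\beta$-regular but not $\sigma\circ\beta$-regular.
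\end{enumerate}
\end{prop}

\begin{proof}
The inequality in (1) says that the long step $k-1\to k+1$ costs more than the two short steps with the same ends. This proves (1). By \eqref{eq:cost}, if $f$ is odd then $S=\emptyset$ is a minimizer exactly when all $a_k\ge\frac p{p+1}$, since every class modulo $f$ contains an odd integer. With Lemma \ref{lem:paths}(2), this gives (2).

For (3), write $a_k=\frac p{p+1}+\epsilon a'_k$ with $\epsilon>0$ small. Paths from $1$ correspond to sets $S\subseteq\{2,3,\dots\}$ of alternating parity whose first element is even. If $f$ is even, take $a'_0=0$ and $a'_k=1$ for $0<k<f$. The only minimizer from $0$ is $\emptyset$, while $\emptyset$ and $\{f\}$ are both minimizers from $1$. If $f$ is odd, take $a'_0=-q$ and $a'_k=p^k$ for $0<k<f$. The only minimizer from $0$ is $\{f,2f,\dots\}$, while $\{2f,3f,\dots\}$ and $\{2,f,2f,\dots\}$ are both minimizers from $1$.
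\end{proof}

The volumes quoted in the introduction follow. For the upper bound, impose the inequality in (1) on $\lfloor f/2\rfloor$ disjoint pairs of coordinates.

\section{Equations in positive characteristic}

\subsection{Prismatic Dieudonn\'e modules}\label{subsec:dieudonne}
We use rings $R=\gS/I$ of two kinds. Either $R$ is an integral perfectoid ring, $\gS=W(R^\flat)$ and $I=\ker\theta$; or $R=\cO_K[\![T_1,\dots,T_r]\!]$, where $K/\QQ_\kappa$ is finite with residue field $\FF$, and $\gS=W(\FF)[\![u,T_1,\dots,T_r]\!]$. In the second case $u$ maps to a uniformizer, and the Frobenius $\phi$ raises $u$ and the $T_j$ to the $p$-th power. We need the following results of Ansch\"utz and Le Bras \cite[\S\S1.4, 4, 5.1, 5.2]{ALB}, which build on work of Kisin, Lau and Scholze--Weinstein.

\begin{itemize}
\item There is an anti-equivalence $G\mapsto M(G)$ from $p$-divisible groups over $R$ to finite projective $\gS$-modules $M$ with a semilinear map $\phi$ such that $M':=\gS\cdot\phi(M)$ contains $IM$. It commutes with base change along maps of pairs $(\gS,I)$ that respect $\phi$, and $M(\QQ_p/\ZZ_p)=(\gS,\phi)$.
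\item Let $R=\cO_C$ and fix a generator of $I$. Functorially in $G$, we have $M'/IM=\Lie(G^\vee)$ and $M/M'=\omega_G$. By the comparison with crystalline Dieudonn\'e theory, $\phi$ induces the Hasse--Witt map on $\Lie(G^\vee)/p$.
\item Let $R=\cO_C$. If $H\subseteq G[p]$ is finite flat of order $p^d$, then the cokernel of $M(G/H)\to M(G)$ is free of rank $d$ over $\cO_{C^\flat}$.
\end{itemize}

A $C$-point of a ring of the second kind, together with a choice of compatible $p$-power roots of the images of $u$ and the $T_j$, gives a map of pairs $\gS\to W(\cO_{C^\flat})$, by Teichm\"uller lifts.

\subsection{A normal form}
Let $P\in X(R)$, where $R=\cO_C$ or $R=\cO_K\subset\cO_C$. Put $M=M(A[\gp^\infty])$ and $N=M/pM$. The ring $\gS/p$ is a valuation ring, in which $I$ is generated by an element $\varpi$ of valuation $1$. The action of $\cO$ gives a decomposition $N=\bigoplus_{i\in\ZZ/f}N_i$. Each $N_i$ is free of rank $2$, and $\phi(N_{i-1})$ spans a submodule $N_i'\subset N_i$ with quotient isomorphic to $\gS/(p,\varpi)$.

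A \emph{frame} is a family $e_i\in N_i$ such that $\phi e_{i-1},e_i$ is a basis of $N_i$ for every $i$. Given a frame, $N'_i$ has the basis $\phi e_{i-1},\varpi e_i$, and also the basis $\phi e_{i-1},\phi^2e_{i-2}$. Hence
\[
\phi^2e_{i-2}=t_i\,\phi e_{i-1}+\varpi_ie_i,\qquad v(t_i)\ge0,\quad v(\varpi_i)=1.
\]
We call $(t_i,\varpi_i)$ the \emph{coefficients} of the frame. Let $V$ be the set of solutions $x=(x_i)_{i\in\ZZ/f}$ in $C^\flat$ of
\begin{equation}\label{eq:system}
x_{i-2}^{p^2}=t_ix_{i-1}^p+\varpi_ix_i .
\end{equation}
The leading monomials show that these equations define a free algebra of rank $q^2$ over any ring containing the coefficients. The Jacobian is $\pm\prod\varpi_i$, so $V$ has $q^2$ elements. It is an $\FF_q$-plane, with $c\cdot(x_i)=(c^{p^i}x_i)$. We call the frame \emph{adapted} if $v(x_i)\le v(x_{i-1}^p)$ for all $x\in V$ and all $i$.

\begin{lem}\label{lem:frame}
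Adapted frames exist, after an unramified extension of $K$ if $R=\cO_K$. For any frame the following hold.
\begin{enumerate}
\item $\nu_i(P)=\min\{1,v(t_i)\}$.
\item There is an $\FF_q$-linear isomorphism $\TT/p\TT\cong V$. If $\xi\in\TT$ maps to $x$, then $\min\{1,v(\alpha(\xi))\}=\min\{1,v(x_{-1}^p)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) we may assume $R=\cO_C$. The module $\Lie(A^\vee)_i/p=N_i'/\varpi N_i$ is generated by $\phi e_{i-1}$. The Hasse--Witt map sends $\phi e_{i-2}$ to $t_i\phi e_{i-1}$, which proves (1).

We have $\TT=\Hom_\phi(M,\gS)$, so $\TT/p\TT$ embeds in $\Hom_\phi(N,\cO_{C^\flat})$. The latter embeds in $V$ by evaluation at the $e_i$, and both maps are bijective by counting. By definition, $\alpha(\xi)$ is the linear form on $\Lie(A^\vee)_0$ induced by the Cartier dual of $\xi\colon\QQ_p/\ZZ_p\to A[\gp^\infty]$. By functoriality, its value on $\phi e_{-1}$ is $x_{-1}^p$ in $\cO_C/p=\cO_{C^\flat}/\varpi$. This proves (2).

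Modulo the maximal ideal, each $\phi\colon N_{i-1}\to N_i$ has rank one. So $(e_i)$ is a frame when the reduction of each $e_i$ avoids the kernel and the image of $\phi$. It is adapted when $x(e_i)$ generates the ideal spanned by $x(N_i)$, for each of the finitely many $x\in\Hom_\phi(N,\cO_{C^\flat})$. This excludes finitely many further lines. All the conditions can be met if the residue field is large enough.
\end{proof}

\subsection{A three-term recurrence}
For $x\in V$ and $k\in\ZZ$, put
\[
y_k=x_{k-1}^{p^{1-k}},\qquad b_k=t_k^{p^{-k}},\qquad d_k=\varpi_k^{p^{-k}}.
\]
Each $y_k$ is an $\FF_q$-linear function of $x$, and \eqref{eq:system} becomes
\begin{equation}\label{eq:rec}
y_{k-1}=b_ky_k+d_ky_{k+1},\qquad y_{k+f}^q=y_k.
\end{equation}
Take $a_k=v(t_k)$. Then $v(b_k)$ and $v(d_k)$ are the costs of the short and the long step from $k-1$.

Fix a basis $x,x'$ of $V$, and put $Y_k=(y_k,y_k')$, $[j,k]=\det(Y_j,Y_k)$ and $w_k=[k,k+1]$. Then $w_{k-1}=-d_kw_k$ and $w_{k+f}^q=w_k$. If the $w_k$ vanished, we would have $y'_k=cy_k$ for all $k$ and some $c\in C^\flat$; the second relation in \eqref{eq:rec} would force $c\in\FF_q$, which is absurd. It follows that
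\begin{equation}\label{eq:wronskian}
v(w_k)=p^{-k}/(p-1).
\end{equation}
In particular $Y_k\ne0$. Put $m_k=v(Y_k)$, and let $\bar z_k$ be the reduction of the point $[y_k:y_k']$ of $\PP^1$. We have $m_{k+f}=m_k/q$ and $\bar z_{k+f}^{\,q}=\bar z_k$.

Give the two steps from $k-1$ the weights $b_k$ and $d_k$. Let $J_n$ be the sum, over the finite paths from $0$ to $n$, of the product of the weights. Thus $J_{-1}=0$, $J_0=1$ and $J_n=b_nJ_{n-1}+d_{n-1}J_{n-2}$. By induction, $Y_0=J_nY_n+J_{n-1}d_nY_{n+1}$, and so
\begin{equation}\label{eq:continuant}
[0,n+1]=J_nw_n\qquad(n\ge0).
\end{equation}

The subspace $\{x\in V: v(y_0)>m_0\}$ is zero or a line. In the second case we call it the \emph{canonical line}. It exists if and only if $\bar z_0\in\PP^1(\FF_q)$.

\begin{lem}[Key Lemma]\label{lem:key}
\begin{enumerate}
\item Suppose that $\ba=(v(t_k))$ has a unique cheapest path. Then $m_0=c_0(\ba)$, and $V$ has a canonical line if and only if $\ba$ is $\beta$-regular.
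\item In all cases $m_0<1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:rec}, $m_{k-1}\ge\min\{v(b_k)+m_k,\,v(d_k)+m_{k+1}\}$. Iterating, and using $m_k\to0$, we get $m_k\ge c_k$ for all $k$.

Assume the cheapest path $\Pi$ is unique. For $n\in\Pi$, the initial part of $\Pi$ is the only cheapest path from $0$ to $n$, so $v(J_n)=c_0-c_n$. By \eqref{eq:continuant},
\[
m_0+m_{n+1}\le c_0-c_n+v(w_n).
\]
Letting $n\to\infty$ gives $m_0=c_0$.

Let $k\to k'$ be a step of $\Pi$ with $m_k=c_k$. In the expression \eqref{eq:rec} for $Y_k$, the term belonging to the other step has valuation $>c_k$, because that step does not attain the minimum in \eqref{eq:bellman}. Hence $m_{k'}=c_{k'}$ and $\bar z_{k'}=\bar z_k$. By induction, $m_k=c_k$ and $\bar z_k=\bar z_0$ for all $k\in\Pi$.

If two elements of $\Pi$ differ by $f$, then $\bar z_0^{\,q}=\bar z_0$, and there is a canonical line. This is the case if $\Pi$ has a short step $k-1\to k$, since $\Pi$ cannot miss both $k+f-1$ and $k+f$. It is also the case if all steps are long and $f$ is even.

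There remains the case where all steps are long and $f$ is odd. Then $m_k=p^{1-k}/(p^2-1)$ for even $k\ge0$, so $m_1=qm_{f+1}=1/(p^2-1)$. Therefore $m_0+m_1=v(w_0)$, which means that $\bar z_0\ne\bar z_1$. But $\bar z_1=\bar z_{f+1}^{\,q}=\bar z_0^{\,q}$, so there is no canonical line. This proves (1).

For (2), note that $m_0+c_1\le m_0+m_1\le v(w_0)\le1$. If $c_1>0$ we are done. If $c_1=0$, then all $a_k=0$, and $m_0=0$ by (1).
\end{proof}

\subsection{An equation for the existence of the canonical line}
Put $\Delta=[-f,0]=y_0^qy_0'-y_0y_0'^q$. Dickson's identities for two variables read
\begin{equation}\label{eq:dickson}
\prod_{x\in V}\big(Z-y_0(x)\big)=Z^{q^2}-hZ^q+\Delta^{q-1}Z,\qquad h\Delta=[-2f,0].
\end{equation}
The product is the characteristic polynomial of $x_{-1}^p$ on the algebra defined by \eqref{eq:system}. So $h$ is a universal polynomial over $\FF_p$ in the $t_i$ and $\varpi_i$. Put $J=J_{f-1}^q$. It is also such a polynomial, it is non-zero, and it does not involve $t_0$.

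\begin{lem}\label{lem:h}
\begin{enumerate}
\item $V$ has a canonical line if and only if $(q+1)v(h)<q(q-1)v(\Delta)$. In that case $v(h)=q(q-1)m_0$.
\item $v(\Delta)=v(J)+\frac p{p-1}$.
\item $h=J^qt_0^q+h_1$, where the polynomial $h_1$ does not involve $t_0$.
\end{enumerate}
\end{lem}

\begin{proof}
A canonical line exists exactly when $v(y_0)$ is not constant on $V-\{0\}$, and then $q^2-q$ of the roots in \eqref{eq:dickson} have the least valuation $m_0$. So (1) is read off the Newton polygon.

By \eqref{eq:continuant}, $\Delta=[0,f]^q=Jw_{-1}$, which gives (2). Similarly $[-2f,0]=J_{2f-1}^{q^2}w_{-1}$, so $hJ=J_{2f-1}^{q^2}$. In $J_{2f-1}$ the variable $t_0$ occurs only through $b_f=t_0^{1/q}$. The paths using the step $f-1\to f$ contribute $J_{f-1}b_fJ_{f-1}^{1/q}$, whose $q^2$-th power is $J^{q+1}t_0^q$. This gives (3).
\end{proof}

\subsection{A family of deformations}\label{subsec:family}

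\begin{lem}\label{lem:family}
Let $P\in X(\cO_K)$ have a frame at each prime above $p$, with coefficients $(t_\gamma,\varpi_\gamma)_{\gamma\in\BB}$ in $\FF[\![u]\!]$. Let $D$ be the open unit polydisc over $K$ with coordinates $(T_\gamma)_{\gamma\in\BB}$. There is a morphism $\iota\colon D\to\Xg$ with $\iota(0)=P$ and the following property. For every $T\in D(C)$, and every choice $T^\flat$ of compatible $p$-power roots, $\iota(T)$ has frames with coefficients $(t_\gamma+T_\gamma^\flat,\varpi_\gamma)$.
\end{lem}

\begin{proof}
Lift the $e_i$ to $M_i$ and put $e_i'=\phi e_{i-1}$, so that $e_i',e_i$ is a basis of $M_i$. On $M\otimes_\gS\gS[\![T]\!]$ define a new Frobenius by
\[
e_{i-1}\mapsto e_i',\qquad e_{i-1}'\mapsto\phi(e_{i-1}')+T_ie_i',
\]
and do the same at the other primes. The span of the image is unchanged. By \S\ref{subsec:dieudonne}, we get a $p$-divisible group with $\cO_L$-action over $\cO_K[\![T]\!]$, which restricts to $A[p^\infty]$ at $T=0$. The polarization imposes no condition on deformations with real multiplication \cite[\S1]{Rap}. So the Serre--Tate theorem gives an $\cO_K[\![T]\!]$-point of $X$, and hence $\iota$. The coefficients are obtained by base change.
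\end{proof}

For $\br\in(0,\infty]^\BB$, let $\eta_\br\in D$ be the Gauss point with $v(T_\gamma)=r_\gamma$. It depends continuously on $\br$. The map $\sharp\colon C^\flat\to C$ is multiplicative, preserves valuations, and is additive up to terms of larger valuation than the least summand. So at $\eta_\br$ the elements $T_\gamma^\flat$ induce on $\FF(\!(u)\!)[T]$ the Gauss valuation $v_\br$ with the same radii.

We shall speak of a \emph{superspecial family} when $K$ is unramified and $P$ has superspecial reduction. Every superspecial point of the special fibre gives one, as $X$ is smooth. In this case $v(u)=1$ and $v(t_\gamma)\ge1$ for all $\gamma$. Thus, if $v(T)$ is in the interior of $\Theta$, then $v(t_\gamma+T_\gamma^\flat)=v(T_\gamma)$ and $\nu(\iota(T))=v(T)$, where here $v(T)$ means $(v(T_\gamma))_\gamma$.

\section{The canonical subgroup}

\subsection{The sections on the locus of good reduction}
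Consider a $C$-point of $\Xg$, and put $m=\min_{\xi\in\TT}v(\alpha(\xi))$. By Lemmas \ref{lem:frame} and \ref{lem:key}(2), we have $m=m_0<1$.

\begin{dfn}
A free $\cO/p^n$-submodule of rank one of $\TT/p^n\TT$ is \emph{$\beta$-canonical of level $n$} if it is generated by some $\xi\in\TT$ with $v(\alpha(\xi))>m+n-1$. We denote by $\cU_{\beta,n}\subseteq\Xg$ the set of points at which such a subgroup exists.
\end{dfn}

The condition does not depend on the generator. There is at most one such subgroup: if $\xi,\xi'$ is a basis of $\TT$, then $v(\alpha(\xi'))=m$, and $a\xi+b\xi'$ satisfies the inequality only if $p^n|b$. For $n=1$ the subgroup is the canonical line of any frame. At an ordinary point $\alpha$ kills the Tate module of the multiplicative part, which therefore provides $\beta$-canonical subgroups of all levels.

Let $\pi_n\colon\cY_n\to\Xg$ be the finite \'etale covering that classifies the free rank one submodules of $A[\gp^n]$. Thus $\pi_1$ is the restriction of $\pi(\gp)$.

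\begin{prop}\label{prop:open}
The set $\cU_{\beta,n}$ is open in $\Xg$, and the $\beta$-canonical subgroups form a section $s_{\beta,n}$ of $\pi_n$ over it. This section does not extend to a neighbourhood of any boundary point of $\cU_{\beta,n}$ in $\Xg$.
\end{prop}

\begin{proof}
Let $X'\to X_{\QQ_\kappa}$ be the ${\rm GL}_2(\cO/p^n)$-torsor of bases $\xi_1,\xi_2$ of $A[\gp^n]$, and let $\cZ$ be the inverse image of $\Xg$ in its analytification. For $\ell=[\ell_1:\ell_2]\in\PP^1(\cO/p^n)$, let $\cZ_\ell\subseteq\cZ$ be the set where $\ell_1\xi_1+\ell_2\xi_2$ generates a $\beta$-canonical subgroup. These sets are disjoint.

Call two points of $\PP^1(C)$ \emph{close} if their chordal distance is less than $|p|^{n-1}$. This is an equivalence relation. Let $D_\ell$ be the open disc of points close to $[-\beta(\ell_2):\beta(\ell_1)]$. A point lies in $\cZ_\ell$ if and only if $[\alpha(\xi_1):\alpha(\xi_2)]\in D_\ell$, for any lifts of the $\xi_j$ to $\TT$.

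The sections $\xi_1,\xi_2$ extend to the normalization of $X$ in $X'$, where their Hodge--Tate images are sections of $\omega_{A^\vee,\beta}/p^n$. Cover the normalization by finitely many affine opens that trivialize $\omega_{A^\vee,\beta}$. On the $j$-th open, lift the two sections to functions, and let $z_j$ be their ratio. Let $\Omega_j\subseteq\cZ$ be the compact set of points specializing into this open. Since $m<1$, the map $z_j$ to $\PP^1$ is defined on $\Omega_j$, and is close there to $[\alpha(\xi_1):\alpha(\xi_2)]$.

Let $Q\in\cZ$, say $Q\in\Omega_1$. A small neighbourhood of $Q$ meets only those $\Omega_j$ that contain $Q$. By continuity, $z_1$ and $z_j$ are close near $Q$ for these $j$. Therefore
\begin{equation}\label{eq:local}
\cZ_\ell=z_1^{-1}(D_\ell)\quad\text{near $Q$, for all $\ell$}.
\end{equation}
So the $\cZ_\ell$ are open. The function equal to $\ell$ on $\cZ_\ell$ is locally constant and equivariant, and it descends to the required section.

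Now let $Q$ lie over a boundary point $P$ of $\cU_{\beta,n}$. Then $P$ is not ordinary, so $\cZ$ is a neighbourhood of $Q$ in the analytification of $X'$. The point $Q$ lies in the closure of some $\cZ_\ell$ but not in $\cZ_\ell$. By \eqref{eq:local}, $z_1(Q)$ is the unique boundary point of $D_\ell$. It is also the boundary point of $D_{\ell'}$ for every $\ell'\equiv\ell\pmod{p^{n-1}}$, and there are at least $q\ge2$ such $\ell'$.

The point $z_1(Q)$ lies over the generic point of the scheme $\PP^1$. By generic smoothness in characteristic zero, $z_1$ is smooth near $Q$, and hence open \cite[Corollary 3.7.4]{Be}. So every neighbourhood of $Q$ meets two different sets $\cZ_{\ell'}$. On the other hand, a section of $\pi_n$ near $P$ is given by a constant $\ell$ near $Q$. It therefore cannot extend $s_{\beta,n}$.
\end{proof}

\subsection{The main theorem}
Define
\[
\cU_\beta=\cU_{\beta,1}\cup(\cX-\Xg).
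\]
Its complement is closed in $\Xg$, so $\cU_\beta$ is open in $\cX$.

\begin{thm}\label{thm:main}
The set $\cU_\beta$ contains $\cU(\gp)$, and the sections $s_{\beta,1}$ and $s^\dagger(\gp)$ glue to a section $s_\beta$ of $\pi(\gp)$ over $\cU_\beta$. All the assertions of Theorem {\rm A} hold for $\cU_\beta$ and $s_\beta$.
\end{thm}

\begin{proof}
We begin with (1). Suppose that $\nu(P)$ is $\beta$-regular; we may assume $P\in\Xg$. Choose a frame at a geometric point over $P$. By Lemmas \ref{lem:frame}(1) and \ref{lem:paths}(3), the vector $(v(t_k))$ has the same unique cheapest path as $\nu(P)$. The Key Lemma gives $P\in\cU_\beta$. In particular $\cU(\gp)\subseteq\cU_\beta$, by Proposition \ref{prop:regular}(1).

Conversely, suppose $\nu^{-1}(\ba)\subseteq\cU_\beta$. The set of such $\ba$ is open, being the complement of the compact set $\nu(\cX-\cU_\beta)$. By Lemma \ref{lem:paths}(1), we may move $\ba$ slightly towards $\ba^*$. So we may assume that $\ba$ lies in an open box $B$ in the interior of $\Theta$ with $\nu^{-1}(B)\subseteq\cU_\beta$.

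Take a superspecial family and a field $C$ with value group $\mathbb R$, and regard $h$ as a polynomial in $T^\flat$. By Lemma \ref{lem:h}(1), it has no zero whose valuation vector is in $B$. By Kapranov's theorem \cite[Theorem 2.1.1]{EKL}, a vector at which two monomials of a polynomial attain the least valuation is the valuation vector of a zero. Hence a single monomial of $h$ dominates throughout $B$, and $v(h)$ is an affine function on $B$. Off finitely many hyperplanes, Lemmas \ref{lem:paths}(2), \ref{lem:key} and \ref{lem:h}(1) give $v(h)=q(q-1)c_0$. By continuity $c_0$ is affine on $B$, so $\ba$ has a unique cheapest path. The Key Lemma, applied to a point of the family above $\ba$, shows that $\ba$ is $\beta$-regular. This proves (1).

To go further we need to join points to the ordinary locus.

\begin{lem}\label{lem:connect}
Choose $\beta_\gp\in\BB_\gp$ for each $\gp$ in some set of primes above $p$, and let $P$ be a rigid point of $\bigcap_\gp\cU_{\beta_\gp,1}$. This intersection has a connected subset that contains $P$ and an ordinary point, and on which $\nu_\gamma\le\nu_\gamma(P)$ for all $\gamma\in\BB$.
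\end{lem}

\begin{proof}
Choose adapted frames at $P$, and let $\iota$ be as in Lemma \ref{lem:family}. Fix one of the primes and write $\beta=\beta_\gp$. We claim that there is $\epsilon>0$ such that $\iota(\eta_\br)\in\cU_{\beta,1}$ in each of the following cases:
\[
\text{(a) } r_\gamma=\infty\text{ for all }\gamma\in\BB_\gp-\{\beta\};\qquad\text{(b) } r_\beta\le\epsilon.
\]
We use Lemma \ref{lem:h}. The valuation of a polynomial at $\eta_\br$ is at most its valuation at the origin. In case (a), $v(\Delta)$ has the same value as at $P$ and $v(h)$ is no larger, so the criterion of Lemma \ref{lem:h}(1) still holds.

For (b), first work at $P$. Take a basis $x,x'$ of $V$ with $x$ in the canonical line, and put $m^+=v(y_0(x))>m_0$. As the frame is adapted, $v(y_0)\le v(y_{-1})$ on $V$. Hence $m^++m_0\le v(w_{-1})=\frac p{p-1}$. By \eqref{eq:dickson},
\[
v(\Delta)=qm_0+m^+<\frac{q+1}2(m_0+m^+)\le\frac{q+1}2\cdot\frac p{p-1}.
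\]
So for some $\epsilon>0$ we have $2v(\Delta)<(q+1)(\frac p{p-1}-\epsilon)$ at $P$. By Lemma \ref{lem:h}(2), this inequality holds at every $\eta_\br$. By Lemma \ref{lem:h}(3), $h$ is the sum of $J^q(T_\beta^\flat)^q$ and terms free of $T_\beta^\flat$. In case (b), therefore,
\[
v(h)\le qv(J)+q\epsilon=q\Big(v(\Delta)-\frac p{p-1}+\epsilon\Big)<\frac{q(q-1)}{q+1}\,v(\Delta).
\]
The claim follows.

Take one $\epsilon$ that works for all the chosen primes. Starting from $\br=(\infty,\dots,\infty)$, first decrease the coordinates $r_{\beta_\gp}$ to $\epsilon$, then decrease the others to $\epsilon$, and finally let all of them tend to $0$. The points $\iota(\eta_\br)$ trace a connected subset of the intersection, on which $\nu_\gamma=\min\{\nu_\gamma(P),r_\gamma\}$. As $\Xg$ is compact, they have an accumulation point as $\br\to{\bf 0}$. This point is ordinary, and we add it to the subset.
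\end{proof}

We return to the theorem. Over $\cU(\gp)\cap\Xg$, the locus where the sections $s_{\beta,1}$ and $s^\dagger(\gp)$ of the finite \'etale map $\pi_1$ agree is open and closed. It contains the ordinary points. If $P$ is a rigid point of $\cU(\gp)\cap\Xg$, the connected set given by Lemma \ref{lem:connect} stays in $\cU(\gp)$, so the sections agree at $P$. Rigid points being dense, they agree everywhere. They glue along the open covering of $\cU_\beta$ by $\cU(\gp)$ and $\cU_\beta\cap\{\nu\ne{\bf 0}\}$. In the same way, $s^\dagger$ glues with the sum of the $\beta_\gp$-canonical subgroups to give a section of $\pi$ over $\bigcap_\gp\cU_{\beta_\gp}$.

A connected component of $\cU_\beta$, or of $\bigcap_\gp\cU_{\beta_\gp}$, is open and so contains a rigid point. Either this point lies outside $\Xg$, and is ordinary, or Lemma \ref{lem:connect} applies to it. This proves (2) for both sets. Finally, a boundary point of $\cU_\beta$ is not ordinary, so it is interior to $\Xg$, and (3) follows from Proposition \ref{prop:open}.
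\end{proof}

\begin{cor}\label{cor:nolargest}
Consider the extensions of $s^\dagger(\gp)$ to open sets all of whose components meet the ordinary locus. Each $(\cU_\beta,s_\beta)$ is maximal among them. If $f\ge2$, then $\cU(\gp)$ is not maximal, and there is no largest extension.
\end{cor}

\begin{proof}
If $s_\beta$ extends to such an open set $\Omega$, then $\cU_\beta$ is closed in $\Omega$ by (3). It is also open and meets every component, so $\Omega=\cU_\beta$. If $f\ge2$, then $\cU_\beta\not\subseteq\cU_{\sigma\circ\beta}$ by (1) and Proposition \ref{prop:regular}(3), while $\cU(\gp)$ lies in both.
\end{proof}

\subsection{Partial degrees and higher levels}\label{subsec:properties}
For a line $H\subset A[\gp](C)$, let $\deg_\gamma H$ be the valuation of the map $\omega_{A/H,\gamma}\to\omega_{A,\gamma}$. These partial degrees are equivalent to the valuations on $\cY$ used in \cite{GK}; see \cite[\S4]{Ti}. Put
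\[
\delta_\beta(H)=\sum_{i=1}^fp^i\deg_{\sigma^{-i}\circ\beta}H.
\]
Weighted sums of this kind are familiar from \cite{Ti}. They describe the image of $s_\beta$ without reference to the Hodge--Tate map.

\begin{prop}
Let $P$ be a $C$-point of $\Xg$. If $P\notin\cU_\beta$, then $\delta_\beta$ takes the same value on all $q+1$ lines in $A[\gp]$. If $P\in\cU_\beta$, then it takes one value on $q$ of them and a strictly larger value on the remaining line, which is $s_\beta(P)$.
\end{prop}

\begin{proof}
Put $G=A[\gp^\infty]$, choose an adapted frame, and let $\xi\in\TT$ generate $H$, with image $x\in V$. As $\xi$ becomes divisible by $p$ in the Tate module of $G/H$, the map $x\colon N\to\cO_{C^\flat}$ factors through the cokernel of $M(G/H)\to M(G)$. This cokernel is free of rank $f$, and $x$ is non-zero on each of its $f$ components. So $x$ identifies the $i$-th component with $x_i\cO_{C^\flat}$, and $\phi$ with the $p$-th power map. Dividing by the span of the image of $\phi$ gives $\omega_{G,i}/\omega_{G/H,i}$. Hence $\deg_iH=pv(x_{i-1})-v(x_i)$. The sum defining $\delta_\beta(H)$ telescopes to $(q-1)v(y_0(x))$, and the proposition follows.
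\end{proof}

We have already seen that $s_{\beta,n}$ cannot be continued across a boundary point. The next result completes the analogue of (2) and (3) of Theorem A at level $n$.

\begin{prop}
Every connected component of $\cU_{\beta,n}$ meets the ordinary locus. The set $\cU_{\beta,n}$ contains the points of $\Xg$ with $\nu_\gamma+p\nu_{\sigma^{-1}\circ\gamma}<p^{2-n}$ for all $\gamma\in\BB$. At those points $s_{\beta,n}$ is the $\gp$-part of the subgroup $H_n$ of \cite[Proposition 5.4.4]{GK}.
\end{prop}

\begin{proof}
Let $(A,H)$ be a point of $\cY_n$, and let $\xi,\xi'$ be a basis of $\TT$ such that $\xi$ generates $H$. The Tate module of $A/pH$ has the basis $p^{1-n}\xi,\xi'$, and its Hodge--Tate map is a non-zero multiple of $\alpha$. Thus $H$ is $\beta$-canonical if and only if $H/pH$ is, both conditions being $v(\alpha(\xi))>v(\alpha(\xi'))+n-1$.

After fixing identifications of polarization modules, $(A,H)\mapsto(A/pH,H/pH)$ is a finite \'etale map $\cY_n\to\cY_1$. We have shown that the image of $s_{\beta,n}$ is the inverse image of the image of $s_{\beta,1}$. As the map is open and closed, each component of the former maps onto a component of the latter. It therefore contains an ordinary point, by Lemma \ref{lem:connect}. The remaining assertions follow from Theorem \ref{thm:main}, because $H_n/pH_n$ is by construction the subgroup $s^\dagger(A/pH_n)$.
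\end{proof}

\section{Optimality}

\subsection{Sections over a fibre of the valuation map}
A section of $\pi$ induces a section of each $\pi(\gp)$. So Theorem B follows from Theorem A and the next result.

\begin{thm}\label{thm:opt}
Let $\ba\in\Theta$, and let $s$ be a section of $\pi(\gp)$ over a neighbourhood of $\nu^{-1}(\ba)$. Then $\ba$ is $\beta$-regular for some $\beta\in\BB_\gp$. If $\ba$ is in the interior of $\Theta$, then on each connected component of $\nu^{-1}(\ba)$ the section $s$ agrees with $s_\beta$ for one such $\beta$.
\end{thm}

\begin{proof}
By compactness, $s$ is defined over the inverse image of a neighbourhood of $\ba$. By Lemma \ref{lem:paths}(1), we may assume that $\ba$ is an interior point of $\Theta$. Then $\nu^{-1}(\ba)$ is a disjoint union of connected polycircles, one in each superspecial residue polydisc, since the partial Hasse invariants lift to coordinates there \cite[\S2.5]{GK}. Take a superspecial family $\iota$ in one of these polydiscs, with $u\mapsto p$. Let $B$ be a small closed box with rational vertices and with $\ba$ in its interior. Then $s$ gives a line in the local system $A[\gp]$ on the polyannulus $\cA=\{v(T)\in B\}\subset D$.

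\medskip

\noindent\emph{Passage to characteristic $p$.} Adjoin to $\cA$ all $p$-power roots of $p$ and of the $T_\gamma$. The result is affinoid perfectoid. Its tilt is the completed perfection of the polyannulus $\cA^\flat$ over $\FF(\!(u)\!)$ with the same radii. Neither tilting nor completed perfection changes the category of finite \'etale coverings \cite{Sch12,KL}.

Under these equivalences $A[\gp]$ corresponds to the covering of $\cA^\flat$ defined by \eqref{eq:system}. Indeed, pass to the affinoid perfectoid pro-\'etale covering that trivializes the Tate module. By \S\ref{subsec:dieudonne}, evaluation at the $e_i$ sends each section of the Tate module to a solution of \eqref{eq:system}. This map is Galois equivariant, and modulo $p$ it is bijective on geometric fibres by Lemma \ref{lem:frame}.

So $s$ gives an $\FF_q$-line of solutions over $\cA^\flat$. For a local generator $x$, the functions $x_i^{q-1}$ and $x_ix_{i-1}^{p(q-2)}$ are invariant under $\FF_q^\times$, and so are analytic functions on $\cA^\flat$. Hence $\rho_i=x_i/x_{i-1}^p$ is meromorphic on $\cA^\flat$ whenever $x_{i-1}\ne0$.

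Call $\br\in B$ \emph{generic} if $1$ and the $r_\gamma$ are linearly independent over $\QQ$. The valuation $v_\br$ of a non-zero meromorphic function lies in $\Lambda=\ZZ+\sum_\gamma\ZZ r_\gamma$. For generic $\br$,
\begin{equation}\label{eq:lattice}
v_\br(t_i)=r_i\notin p\Lambda,\qquad \tfrac1{p+1}\notin\Lambda,
\end{equation}
where $t_i$ now denotes the coefficient in the family. No $x_i$ vanishes identically. Otherwise $x_{i-1}$ and $x_{i-2}$ would be non-zero by \eqref{eq:system}, and $t_i=\rho_{i-1}^{-p}$ would contradict \eqref{eq:lattice}.

For $k\in\ZZ$ and $\br\in B$, put
\[
U_k(\br)=v_\br(y_{k+1})-\frac{p^{-k}}{p-1}=p^{-k}\Big(v_\br(x_k)-\frac1{p-1}\Big).
\]
Each $U_k$ is the minimum of finitely many affine functions, and $U_{k+f}=U_k/q$. For generic $\br$, the two terms on the right of $\varpi_kx_k=x_{k-2}^{p^2}-t_kx_{k-1}^p$ have different valuations, since their ratio is $t_k\rho_{k-1}^p$. It follows, by continuity for all $\br\in B$, that
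\begin{equation}\label{eq:forward}
U_k=\min\{U_{k-1}+p^{-k}r_k,\ U_{k-2}+p^{1-k}\},
\end{equation}
and that the two entries differ at generic $\br$.

\medskip

\noindent\emph{The cheapest path is unique.} The entries in \eqref{eq:forward} correspond to the two steps ending at $k$. Call a step \emph{tight} if its entry attains the minimum at $\br=\ba$. Since $U_k\to0$, every path from $k$ costs at least $-U_k(\ba)$, with equality exactly when all its steps are tight.

Tightness is invariant under translation by $f$. So the tight steps form a directed graph on $\ZZ/f$, possibly with loops. Every vertex has an incoming edge, and hence there are directed cycles. Call a vertex \emph{recurrent} if it lies on one.

We claim that a recurrent vertex has only one incoming edge. Let $\partial_k$ be the set of linear forms $\lambda$ with $U_k(\br)\le U_k(\ba)+\lambda(\br-\ba)$ on $B$. It is compact and non-empty, and $\partial_{k+f}=\partial_k/q$. If $j\to k$ is tight, then \eqref{eq:forward} shows that $\partial_k$ contains a translate of $\partial_j$. If $k$ is recurrent, then $\partial_k/q^e$ contains a translate of $\partial_k$ for some $e\ge1$, so $\partial_k$ is a single point. Suppose both steps into $k$ were tight. Then the two entries of \eqref{eq:forward} would have the same value and the same unique supporting form at $\ba$. They would coincide near $\ba$, and so at some generic $\br$. This contradiction proves the claim.

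By the claim, the predecessor of a recurrent vertex is recurrent. An infinite walk in the graph passes through recurrent vertices infinitely often, so all its vertices are recurrent. In the subgraph on the recurrent vertices, each vertex has one incoming edge and at least one outgoing edge, hence exactly one. So a unique infinite walk starts at each recurrent vertex. Replacing $\beta$ by some $\sigma^k\circ\beta$, we may assume that $0$ is recurrent. Then $\ba$ has a unique cheapest path, and $c_0(\ba)=-U_0(\ba)$.

\medskip

\noindent\emph{The vector is regular.} Suppose that all long steps were tight. Then every vertex is recurrent, so no short step is tight, and $U_k=U_{k-2}+p^{1-k}$ near $\ba$ for all $k$. This gives $U_k=-p^{1-k}/(p^2-1)$, that is, $v_\br(x_k)=1/(p^2-1)$. Then $v_\br(\rho_k)=-1/(p+1)$ near $\ba$, contradicting \eqref{eq:lattice}. So some long step is not tight. If $f$ is odd, the path $0,2,4,\dots$ uses every long step modulo $f$, and so it is not the cheapest path. Thus $\ba$ is $\beta$-regular.

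\medskip

\noindent\emph{The section is $s_\beta$.} Put $\mu_k=v_\ba(y_k)+U_k(\ba)$. Then $\mu_k\to0$ and
\[
\mu_{k-1}-\mu_k=U_{k-2}(\ba)+p^{1-k}-U_k(\ba)\ge0.
\]
The inequality is strict for some $k\ge1$, because some long step is not tight. So $\mu_0>0$, which says that $v_\ba(y_0)>c_0(\ba)$. By the Key Lemma $c_0(\ba)=m_0$, so $x$ spans the canonical line at $\eta_\ba$. Thus $s$ and $s_\beta$ agree at $\iota(\eta_\ba)$, and hence on its connected component in $\nu^{-1}(\ba)\subseteq\cU_\beta$.
\end{proof}

\end{document}
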